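\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\newcommand{\Np}{\mathcal N\mathfrak p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Moments in the Chebotarev density theorem:\\ arbitrary Galois groups}
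\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De la Bret\`eche, Fiorilli and Jouve proved that the error term in the Chebotarev density theorem has non-Gaussian moments for certain extensions with a doubly transitive Frobenius group. We remove the hypothesis on the structure of the group. Let $\Delta$ be the larger of the maximal character degree and the order of the derived subgroup of $\Gal(L/K)$. Under the Riemann Hypothesis and Artin's conjecture, the moments are non-Gaussian in every family for which $\Delta\to\infty$ and $[K:\Q]\log(\rd_L)\leq\Delta^{1-\eps}$. Nothing is assumed on the multiplicities or the linear independence of the zeros. We also extend their lower bound for the moments of the variance to all groups. If the non-real zeros are simple and $\rd_L\to\infty$, we show that the normalized fourth moment is at least $4-o(1)$ for all non-abelian groups. Under linear independence the constant $4$ is optimal, and Gaussian moments characterize the abelian extensions of $\Q$.
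\end{abstract}

\maketitle

\section{Introduction}

Consider a Galois extension $L/K$ of number fields, with $L\neq\Q$ and with group $G$. To a class function $t$ on $G$ one attaches the weighted count of prime ideals
\[
\psi_\eta(x;t):=\sum_{\p\triangleleft\mathcal O_K,\ j\geq1}t(\varphi_\p^j)\frac{\log\Np}{\Np^{j/2}}\,\eta\big(\log(\Np^j/x)\big).
\]
Here $\varphi_\p$ is a Frobenius element, and at a ramified prime $t(\varphi_\p^j)$ stands for the mean of $t$ over the corresponding coset of the inertia group. We ask for which extensions the error term in this count has Gaussian moments when both $x$ and the conjugacy class vary. Gaussian moments are expected for cyclotomic fields~\cite{BF}. De la Bret\`eche, Fiorilli and Jouve~\cite{BFJ2} found non-Gaussian families among a very special class of groups. Our main result, Theorem~\ref{th:main}, shows that this behaviour is shared by all groups that are far enough from being abelian.

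We work in the setting of~\cite{BFJ2}. Fix $\delta>0$ and a weight $\eta\in\mathcal S_\delta$, that is, a non-zero even differentiable function $\R\to\R$ with
\[
\eta(u),\eta'(u)\ll\e^{-(\frac12+\delta)|u|},\qquad
0\leq\widehat\eta(\xi):=\int_\R\eta(u)\e^{-2\pi i\xi u}\d u\ll\frac{(\log(|\xi|+2))^{-2-\delta}}{|\xi|+1}.
\]
Put $\alpha:=\int_\R\widehat\eta^{\,2}$. Fix also a non-zero, even, bounded\footnote{Boundedness is implicit in the error terms $O_\Phi(\cdot/U)$ of~\cite{BFJ2}.} and integrable function $\Phi$ with $\Phi,\widehat\Phi\geq0$. The centered counting function is
\[
\psi_\eta^*(\e^u;t):=\psi_\eta(\e^u;t)-\langle t,1\rangle\,\e^{\frac u2}\int_\R\e^{\frac x2}\eta(x)\d x-\widehat\eta(0)\sum_{\chi\in\Irr(G)}\langle t,\chi\rangle\,\ord_{s=\frac12}L(s,L/K,\chi).
\]
For $g$ in a conjugacy class $C$, let $t_g:=\frac{|G|}{|C|}\mathbf 1_C=\sum_\chi\overline{\chi(g)}\chi$. We study the moments
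\[
\M_n(u):=\frac1{|G|}\sum_{g\in G}\psi_\eta^*(\e^u;t_g)^n,\qquad
M_{n,1}(U):=\frac1{U\int_0^\infty\Phi}\int_0^\infty\Phi(\tfrac uU)\M_n(u)\,\d u,
\]
and, with $m_2:=\lim_{U\to\infty}M_{2,1}(U)$, the moments of the variance and the normalized moments
\[
\V_{2,s}(U):=\frac1{U\int_0^\infty\Phi}\int_0^\infty\Phi(\tfrac uU)\big(\M_2(u)-m_2\big)^s\d u,\qquad
\K_m:=\lim_{U\to\infty}\frac{M_{2m,1}(U)}{M_{2,1}(U)^m}.
\]

\emph{Throughout, we assume the Riemann Hypothesis (GRH) and Artin's holomorphy conjecture (AC) for the Artin $L$-functions that occur.} Proofs of both have very recently been announced (see~\cite{Liu} and its references); we keep them as hypotheses. They imply that the above limits exist, and that $m_2>0$ once $|G|$ or the root discriminant $\rd_L:=d_L^{1/[L:\Q]}$ is large. A family \emph{has Gaussian moments} if $\K_m\to\mu_{2m}:=1\cdot3\cdots(2m-1)$ for every $m$.

We write $G'$ for the derived subgroup, $A(\chi):=d_K^{\chi(1)}\mathcal N\mathfrak f(\chi)$ for the Artin conductor, and
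\begin{gather*}
d:=\max_{\chi\in\Irr(G)}\chi(1),\qquad \Delta:=\max(d,|G'|),\\
n_K:=[K:\Q],\qquad \ell:=n_K\log(\rd_L)=\frac{\log d_L}{|G|},\qquad \varrho:=\frac1{\log\log(\rd_L+2)}.
\end{gather*}
Unless we say otherwise, implied constants and the positive constants $c,\kappa$ depend only on $\eta$.

The closest earlier results are the two theorems of~\cite{BFJ2}. The first assumes that $\theta:=1-d^2/|G|\leq\frac14$. For large $U$, it gives
\begin{equation}\label{eq:old1}
\V_{2,s}(U)\geq H_s\big(\alpha|G|^{\frac12}\ell\big)^s\big(1+O(s\theta^{\frac12}+\kappa^s\varrho)\big),
\end{equation}
where $H_s=\E[(Z^2-1)^s]$ for a standard Gaussian $Z$. The second assumes that $G$ is a doubly transitive Frobenius group with abelian complement, so that $|G|=d(d+1)$. It gives
\begin{equation}\label{eq:old2}
\K_m\geq(1+o_{d\to\infty}(1))\,\mu_{2m}\,d^{m-2}\ell^{-m},
\end{equation}
hence non-Gaussian moments when $\ell\leq d^{1-\eps}$. Its proof rests on the character table of these groups. Moments for a single class function are treated in~\cite{BFJ1}, and limiting distributions in~\cite{FJ}.

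We begin with lower bounds that hold for every group.

\begin{theorem}\label{th:lower}
Let $(Z_\chi)_{\chi\in\Irr(G)}$ be independent standard real Gaussians, and put
\[
a_\chi(n):=\max\big\{0,\ \alpha\log A(\chi)-\kappa n\varrho\,\chi(1)\ell\big\}
\]
with $\kappa$ large enough. For all integers $s,m\geq1$ and all $U\geq1$,
\begin{align}
\V_{2,s}(U)&\geq\E\Big[\Big(\sum_{\chi\in\Irr(G)}a_\chi(s)(Z_\chi^2-1)\Big)^s\Big]+O_\Phi\Big(\frac{(\kappa|G|\ell^2)^s}U\Big),\label{eq:lowV}\\
M_{2m,1}(U)&\geq\frac{\mu_{2m}}{|G|}\sum_{g\in G}\Big(\sum_{\chi\in\Irr(G)}a_\chi(m)|\chi(g)|^2\Big)^m+O_\Phi\Big(\frac{(\kappa|G|\ell)^{2m}}{|G|U}\Big).\label{eq:lowM}
\end{align}
\end{theorem}

\begin{remark}
If $\theta\leq\frac14$, a single character in~\eqref{eq:lowV} gives~\eqref{eq:old1} with the smaller error $O(s\theta+s^2\varrho)$. For arbitrary $G$ and even $s$, the main term of~\eqref{eq:lowV} is at least $\mu_s(2\alpha^2|G|\ell^2)^{s/2}(1+O(s^2\varrho))$. Both statements are checked at the end of~\S\ref{sec:lower}.
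\end{remark}

Theorem~\ref{th:lower} does not by itself decide whether the moments are Gaussian, because multiple zeros could make $m_2$ much larger than expected. Our main result overcomes this difficulty.

\begin{theorem}\label{th:main}
Let $L/K$ be a Galois extension with arbitrary group $G$.
\begin{enumerate}
\item Let $0<\eps<1$, and let $m=2^n$ where $\eps2^n\geq3n+5$. If $\Delta$ is large enough in terms of $\eps,n,\eta$, and if
\begin{equation}\label{eq:cond}
[K:\Q]\log(\rd_L)\leq\Delta^{1-\eps},
\end{equation}
then $\K_m\geq\frac32\mu_{2m}$. Thus no family with $\Delta\to\infty$ that satisfies~\eqref{eq:cond} has Gaussian moments.
\item There is a constant $\kappa'=\kappa'(\eta,\Phi)$ such that for all $m\geq1$ and all $U\geq\kappa'\log d_L$,
\begin{equation}\label{eq:quant}
M_{2m,1}(U)\geq d^{-\frac43}\Big(\frac{cd}\ell\Big)^{\frac m3}M_{2,1}(U)^m.
\end{equation}
If $|G|=d(d+1)$, then in the same range
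\begin{equation}\label{eq:quantFrob}
M_{2m,1}(U)\geq c^md^{2m-2}\ell^{-m}M_{2,1}(U)^m.
\end{equation}
\end{enumerate}
\end{theorem}

So the condition $\ell\leq d^{1-\eps}$ of~\cite{BFJ2} is sufficient for every finite group, and one may replace $d$ by $|G'|$ in it. For the groups of~\cite{BFJ2}, the bound~\eqref{eq:quantFrob} gains a factor of order $d^m$ over~\eqref{eq:old2} and extends the non-Gaussian range to $\ell\leq d^{2-\eps}$. The range of $U$ in (2) does not depend on $m$; it corresponds to prime ideals whose norm is a fixed power of $d_L$.

Condition~\eqref{eq:cond} is mild. For $K=\Q$ one has $\ell\leq\log|G|+\sum_{p\mid d_L}\log p$ by~\cite[Prop.~6]{Se}. The following families therefore have non-Gaussian moments.
\begin{itemize}
\item The splitting fields of $X^n-X-1$ over $\Q$, where $G'=A_n$ and $\ell\ll n\log n$.
\item The $p$-division fields of a fixed elliptic curve over $\Q$ without complex multiplication, where $G'={\rm SL}_2(\mathbb F_p)$ for large $p$ and $\ell\ll\log p$.
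\item The Hilbert class fields of the quadratic fields of discriminant $-D$, viewed over $\Q$. Here $d\leq2$, but $|G'|=D^{\frac12+o(1)}$ by Siegel's theorem and genus theory, and $\ell=\frac12\log D$.
\item The layers of an infinite class field tower of $K$, where $\ell$ and $[G:G']$ are bounded.
\end{itemize}

Here is the idea behind Theorem~\ref{th:main}. For fixed $g$, one expects $\psi^*_\eta(\e^u;t_g)$ to be Gaussian, with a variance of the form $\sum_\chi v_\chi|\chi(g)|^2$. Averaging over $g$ gives a mixture of Gaussians. Its $2m$-th moment is Gaussian only if a product of $m$ characters, drawn at random with weights $v_\chi$, is almost always irreducible. The weights are known only up to a factor of about $\chi(1)\ell$, but we show that irreducible products are too rare for this to matter.

If the zeros are simple, then no relation between $G$ and the discriminant is needed, and the fourth moment suffices. Its Gaussian value is $\mu_4=3$.

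\begin{theorem}\label{th:gap}
Assume that $G$ is not abelian, that $\rd_L$ is large enough, and that each $L(s,L/K,\chi)$ with $\chi\in\Irr(G)$ has only simple non-real zeros. Then $\K_2\geq4-O(\varrho)$, uniformly in $G$ and $K$.
\end{theorem}

To test the sharpness of these results we use the standard hypothesis LI: for every Galois extension $E/\Q$, the positive ordinates of the zeros of $\prod_{\rho\in\Irr(\Gal(E/\Q))}L(s,E/\Q,\rho)$, listed with multiplicity, are linearly independent over $\Q$.

\begin{theorem}\label{th:LI}
Assume LI.
\begin{enumerate}
\item Let $K=\Q$. In the limit $U\to\infty$, the inequalities~\eqref{eq:lowV} and~\eqref{eq:lowM} are reversed if $a_\chi$ is replaced by $\alpha\log A(\chi)+\kappa\chi(1)$. Moreover $\K_m\leq\mu_{2m}d^{2m-2}$.
\item A sequence of Galois extensions of $\Q$ with $\rd_L\to\infty$ has Gaussian moments if and only if all but finitely many of its members are abelian. There is such a sequence, with dihedral group of order $8$, for which $\K_2\to4$.
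\item Theorem~\ref{th:main}(1) remains true if~\eqref{eq:cond} is replaced by $[K:\Q]\leq\Delta^{2-2\eps}$. On the other hand, there is a family with $\Delta\to\infty$ and $[K:\Q]\leq4\Delta^2$ that has Gaussian moments.
\end{enumerate}
\end{theorem}

\begin{remark}
Under LI, part (1) shows that the exponent $2m-2$ in~\eqref{eq:quantFrob} is optimal, and that the size $\mu_{2m}d^{2m}$ suggested in a footnote of~\cite{BFJ2} is too large. Part (3) shows that~\eqref{eq:cond} cannot simply be deleted. We do not know how to remove the simplicity hypothesis from Theorem~\ref{th:gap} when $K=\Q$, even for $G=S_3$.
\end{remark}

The analytic input is collected in~\S\ref{sec:zeros}. Theorems~\ref{th:lower} to~\ref{th:LI} are then proved, in this order, in~\S\S\ref{sec:lower}--\ref{sec:LI}. The use of positivity in the explicit formula and the pairing of zeros by involutions come from~\cite{BF,BFJ1,BFJ2}. The main new arguments are the character-theoretic ones in~\S\ref{sec:main} and~\S\ref{sec:gap}.

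\section{Artin conductors and sums over zeros}\label{sec:zeros}

Sums over $\chi$ run through $\Irr(G)$, and $\|t\|_r:=(|G|^{-1}\sum_g|t(g)|^r)^{1/r}$. Let $\cP$ be the cone of combinations of irreducible characters with non-negative real coefficients. It is closed under products, and $\langle\Theta,1\rangle\geq0$ for $\Theta\in\cP$.

Put $w(t):=\widehat\eta(t/2\pi)$ and $o_\chi(\gamma):=\ord_{s=\frac12+i\gamma}L(s,L/K,\chi)$, so that $o_{\overline\chi}(-\gamma)=o_\chi(\gamma)$. Sums over $\gamma$ run through distinct real numbers. Define
\[
q(\chi):=\log A(\chi)+n_K\chi(1),\qquad b(\chi):=\sum_{\gamma\neq0}o_\chi(\gamma)w(\gamma)^2,\qquad v_\chi:=\sum_{\gamma\neq0}o_\chi(\gamma)^2w(\gamma)^2.
\]
We extend $\log A$, $q$, $b$ and $\chi\mapsto o_\chi(\gamma)$ to $\cP$ by linearity. The conductor-discriminant formula reads
\begin{equation}\label{eq:conddisc}
\sum_\chi\chi(1)\log A(\chi)=|G|\ell.
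\end{equation}
The next lemma is the computation behind~\cite[Lemma~4.2]{FJ}.

\begin{lemma}\label{lem:cond}
There is a function $\nu\geq0$ on $G\smallsetminus\{1\}$, supported on the inertia groups and of total mass at most $1$, such that
\[
\log A(\Theta)=\ell\Big(\Theta(1)-\sum_{g\neq1}\nu(g)\,{\rm Re}\,\Theta(g)\Big)\qquad(\Theta\in\cP).
\]
In particular $\log A(\chi)\leq2\chi(1)\ell$ and $q(\chi)\ll\chi(1)\ell$.
\end{lemma}

\begin{proof}
In terms of the ramification groups $G_i$ at a prime above $\p$, the exponent of $\p$ in $\mathfrak f(\chi)$ is $|G_0|^{-1}\sum_{i\geq0}\sum_{g\in G_i}(\chi(1)-{\rm Re}\,\chi(g))$. Hence
\[
\log A(\Theta)=\Theta(1)\log d_K+\sum_{g\neq1}r(g)\big(\Theta(1)-{\rm Re}\,\Theta(g)\big)
\]
for some $r\geq0$ supported on the inertia groups. The regular character gives $\ell=\log d_K+\sum_gr(g)$, and we take $\nu=r/\ell$. Finally, $n_K\ll\ell$ by Minkowski's bound.
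\end{proof}

We use two classical facts (see~\cite{We} and~\cite[\S\S5.3, 5.5]{IK}). First, for $\Theta\in\cP$ and $t\in\R$,
\begin{equation}\label{eq:count}
\sum_{|\gamma-t|\leq1}o_\Theta(\gamma)\ll q(\Theta)\log(|t|+2).
\end{equation}
Second, let $f$ be real, even and of class $C^1$, with $f(x),f'(x)\ll\e^{-(1+\delta)|x|/2}$, and suppose that $h(t):=\int_\R f(x)\e^{itx}\d x\ll(1+|t|)^{-2}$. Then Weil's explicit formula states that
\begin{equation}\label{eq:weil}
\sum_\gamma o_\Theta(\gamma)h(\gamma)=f(0)\log A(\Theta)+2\langle\Theta,1\rangle h(\tfrac i2)+\frac1{2\pi}\int_\R h\,\Omega_\Theta-S(\Theta,f),
\end{equation}
where $\Omega_\Theta(t)=n_K\Theta(1)(\log(|t|+2)+O(1))$ comes from the gamma factors, and
\[
S(\Theta,f):=2\sum_{\p,\,j\geq1}{\rm Re}\,\Theta(\varphi_\p^j)\frac{\log\Np}{\Np^{j/2}}f(j\log\Np).
\]

Fix a smooth even $\phi\geq0$ supported in $[-1,1]$, with $\phi(0)=1$ and $\widehat\phi\geq0$. For $Y\geq1$ and $t\in\R$, the function $f_{Y,t}(x):=\phi(x/Y)\cos(tx)$ has transform
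\[
h_{Y,t}(\gamma)=\frac Y2\Big(\widehat\phi\Big(\frac{Y(\gamma-t)}{2\pi}\Big)+\widehat\phi\Big(\frac{Y(\gamma+t)}{2\pi}\Big)\Big)\geq0.
\]
With absolute implied constants, \eqref{eq:weil} becomes
\begin{multline}\label{eq:weilY}
\sum_\gamma o_\Theta(\gamma)h_{Y,t}(\gamma)=\log A(\Theta)+n_K\Theta(1)\big(\log(|t|+2)+O(1)\big)\\
+O\big(\e^{\frac Y2}\langle\Theta,1\rangle\big)-S(\Theta,f_{Y,t}),
\end{multline}
and we have the trivial bound $S(\Theta,f_{Y,t})\ll n_K\Theta(1)\e^{Y/2}$. The following estimates are standard (compare~\cite{BFJ1} and~\cite{CCM}).

\begin{lemma}\label{lem:basic}
For $\chi\in\Irr(G)$ and $t\in\R$,
\[
\sum_\gamma o_\chi(\gamma)w(\gamma)\ll q(\chi),\qquad o_\chi(t)w(t)^2\ll\varrho\chi(1)\ell,\qquad b(\chi)=\alpha\log A(\chi)+O(\varrho\chi(1)\ell).
\]
Moreover $b(\chi)\leq\alpha\log A(\chi)+O(n_K\chi(1))$.
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:count}. Taking $Y=1+1/\varrho$ in~\eqref{eq:weilY} gives $Yo_\chi(t)\ll\chi(1)\ell\log(|t|+2)$, which implies the second. Taking $f=\eta*\eta$ in~\eqref{eq:weil} gives
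\[
b(\chi)+o_\chi(0)w(0)^2=\alpha\log A(\chi)+O(n_K\chi(1)).
\]
Since $n_K\ll\varrho\ell$, the last two statements follow.
\end{proof}

This estimate gives no lower bound on $b(\chi)$ when $\rd_L$ is bounded or when $\chi$ is only slightly ramified. The next lemma covers these cases. As in Ihara's work~\cite{Ih}, it uses the sign of the prime sum in the explicit formula.

\begin{lemma}\label{lem:lowb}
Let $\Psi\in\cP$ take only non-negative values, with $\langle\Psi,1\rangle=1$ and with $\Psi(1)$ large enough in terms of $\eta$. Then $b(\chi\Psi)\gg\chi(1)q(\Psi)$ for every $\chi\in\Irr(G)$.
\end{lemma}

\begin{proof}
Put $\Theta:=\chi\Psi/\chi(1)\in\cP$ and $N:=n_K\Psi(1)$. We have $|\Theta|\leq\Psi$ and $\Theta(1)=\Psi(1)$. Hence $\langle\Theta,1\rangle\leq1$, and $\log A(\Theta)\geq\log A(\Psi)$ by Lemma~\ref{lem:cond}. It is therefore enough to prove that $b(\Theta)\gg q(\Theta)$.

Suppose that $\e^{Y/2}\leq\Psi(1)$. Since the left side of~\eqref{eq:weilY} is non-negative,
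\[
|S(\Theta,f_{Y,t})|\leq S(\Psi,f_{Y,0})\leq\log A(\Psi)+O(N)\leq\log A(\Theta)+O(N).
\]
Inserting this in~\eqref{eq:weilY} for $\Theta$, we get
\[
\Sigma(Y):=\sum_\gamma o_\Theta(\gamma)h_{Y,t}(\gamma)\geq N\big(\log(|t|+2)-O(1)\big).
\]
The function $w$ is real-analytic and not identically zero. We may thus fix $t>2$ and $0<r<1$, depending only on $\eta$, such that $w>0$ on $[t-r,t+r]$, and such that $\Sigma(Y)\geq N$ whenever $\e^{Y/2}\leq\Psi(1)$.

We have $h_{Y,t}(\gamma)\ll Y^{-1}(|\gamma|-t)^{-2}$. By~\eqref{eq:count}, the $\gamma$ with $||\gamma|-t|>r$ contribute at most $C_1q(\Theta)/Y$ to $\Sigma(Y)$. The trivial bound on the prime sum in~\eqref{eq:weilY} also gives $\Sigma(4C_1)\geq q(\Theta)-C_2N$. Here $C_1,C_2\geq1$ depend only on $\eta$.

If $q(\Theta)\geq2C_2N$ we take $Y=4C_1$, so that $\Sigma(Y)\geq q(\Theta)/2$. Otherwise we take $Y=4C_1C_2$, so that $\Sigma(Y)\geq N\geq q(\Theta)/(2C_2)$ because $\Psi(1)$ is large. In both cases the $\gamma$ with $||\gamma|-t|\leq r$ contribute $\gg q(\Theta)$ to $\Sigma(Y)$. These $\gamma$ are non-zero and satisfy $h_{Y,t}(\gamma)\ll1\ll w(\gamma)^2$, which proves the lemma.
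\end{proof}

We will apply this to the regular character, and to
\begin{equation}\label{eq:Xi}
\Xi:=\sum_\chi\frac\chi{\chi(1)},\qquad\text{for which}\qquad\Xi(g)=\frac{|\{(x,y)\in G^2:[x,y]=g\}|}{|G|}\geq0
\end{equation}
by Frobenius's formula. The value $\Xi(1)$ is the number of conjugacy classes, which tends to infinity with $|G|$ by a theorem of Landau. So for $|G|$ large enough and $\vartheta\in\Irr(G)$,
\begin{equation}\label{eq:lowb}
\sum_\chi\chi(1)b(\chi)\gg|G|\ell,\qquad b(\vartheta\Xi)\gg\vartheta(1)\sum_\chi\frac{q(\chi)}{\chi(1)}.
\end{equation}

We now pass from primes to zeros. For $u\in\R$ and $g\in G$, put
\[
X_\chi(u):=\sum_{\gamma\neq0}o_\chi(\gamma)w(\gamma)\e^{i\gamma u},\qquad F(g,u):=\sum_\chi\overline{\chi(g)}X_\chi(u).
\]
Since $\overline{X_\chi(u)}=X_{\overline\chi}(u)=X_\chi(-u)$, the function $F$ is real and $F(g,-u)=F(g^{-1},u)$. Let $\widetilde F(g,u):=-\psi_\eta^*(\e^u;t_g)$ for $u\geq0$, let $\widetilde F(g,u):=\widetilde F(g^{-1},-u)$ for $u<0$, and put $R:=\widetilde F-F$. Norms of these functions are always taken in the variable $g$.

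Let $\E_U$ denote the mean over $u\in\R$ with density $\Phi(u/U)/(U\widehat\Phi(0))$, and let $\E_\infty$ be its limit as $U\to\infty$. Then $M_{2m,1}(U)=\E_U\|\widetilde F\|_{2m}^{2m}$, and
\begin{equation}\label{eq:pos}
\E_U\,\e^{i\gamma u}=\frac{\widehat\Phi(U\gamma/2\pi)}{\widehat\Phi(0)}\geq\mathbf 1_{\gamma=0}=\E_\infty\,\e^{i\gamma u}.
\end{equation}

\begin{lemma}\label{lem:transfer}
Uniformly for $r\geq2$ and $u\in\R$,
\begin{equation}\label{eq:norms}
X_\chi\ll q(\chi),\qquad\|F\|_r\ll|G|^{1-\frac1r}\ell,\qquad\|R\|_r\ll\e^{-\frac{|u|}2}|G|^{1-\frac1r}\ell.
\end{equation}
Consequently $m_2=\sum_\chi v_\chi$, and
\begin{align*}
M_{2m,1}(U)&=\E_U\|F\|_{2m}^{2m}+O_\Phi\big((\kappa|G|\ell)^{2m}/(|G|U)\big),\\
\V_{2,s}(U)&=\E_U\big(\|F\|_2^2-m_2\big)^s+O_\Phi\big((\kappa|G|\ell^2)^s/U\big).
\end{align*}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic} gives $X_\chi\ll q(\chi)\ll\chi(1)\ell$. By~\cite[Lemma~4.1]{BFJ1}, for $u\geq0$,
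\[
\psi_\eta^*(\e^u;\chi)+X_\chi(u)\ll\e^{-\frac u2}\log(A(\chi)+2)\ll\e^{-\frac u2}\chi(1)\ell.
\]
If a class function $t$ satisfies $|\langle t,\chi\rangle|\leq B\chi(1)$ for all $\chi$, then $\|t\|_2\leq B|G|^{1/2}$ and $\|t\|_\infty\leq B|G|$, so that $\|t\|_r\leq B|G|^{1-1/r}$. This proves~\eqref{eq:norms}. The other statements follow from the inequality $|x^n-y^n|\leq n|x-y|\max(|x|,|y|)^{n-1}$, the bound $\E_U\e^{-|u|/2}\ll_\Phi1/U$, and the identities $\|F\|_2^2=\sum_\chi|X_\chi|^2$ and $\E_\infty|X_\chi|^2=v_\chi$.
\end{proof}

\section{Lower bounds for arbitrary groups: Proof of Theorem~\ref{th:lower}}\label{sec:lower}

Let $J$ be the set of pairs $j=(\chi,\gamma)$ with $\gamma\neq0$ and $o_\chi(\gamma)>0$. The involution $j\mapsto\overline j:=(\overline\chi,-\gamma)$ of $J$ has no fixed point. To a tuple $\mathbf j=(j_1,\dots,j_{2n})\in J^{2n}$, with $j_i=(\chi_i,\gamma_i)$, we give the weight $W(\mathbf j):=\prod_io_{\chi_i}(\gamma_i)w(\gamma_i)$. We call $\mathbf j$ \emph{balanced} if $\sum_i\gamma_i=0$. Expanding the absolutely convergent sums and using~\eqref{eq:pos}, we obtain
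\begin{align}
\E_U\|F\|_{2m}^{2m}&\geq\sum_{\mathbf j\in J^{2m}\text{ balanced}}\langle\chi_1\cdots\chi_{2m},1\rangle W(\mathbf j),\label{eq:expM}\\
\E_U\big(\|F\|_2^2-m_2\big)^s&\geq\sum_{\substack{\mathbf j\in J^{2s}\text{ balanced}\\ \chi_{2i}=\overline{\chi_{2i-1}},\ j_{2i}\neq\overline{j_{2i-1}}\ (i\leq s)}}W(\mathbf j).\label{eq:expV}
\end{align}
All terms are non-negative, and equality holds for $U=\infty$.

Let $\Pi_n$ be the set of the $\mu_{2n}$ involutions of $\{1,\dots,2n\}$ without fixed points. For $\pi\in\Pi_n$, we say that $\mathbf j$ is \emph{$\pi$-paired} if $j_{\pi(i)}=\overline{j_i}$ for all $i$. It is \emph{strictly} $\pi$-paired if in addition its entries are distinct. A paired tuple is balanced, and a strictly paired tuple determines $\pi$.

\begin{lemma}\label{lem:pair}
Fix $\pi\in\Pi_n$ and characters $\chi_1,\dots,\chi_{2n}\in\Irr(G)$ with $\chi_{\pi(i)}=\overline{\chi_i}$. The $\pi$-paired tuples with these characters have total weight $\prod_{i<\pi(i)}v_{\chi_i}$. The strictly $\pi$-paired ones have total weight at least $\prod_{i<\pi(i)}a_{\chi_i}(n)$.
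\end{lemma}

\begin{proof}
The first statement is the definition of $v_\chi$. For the second, choose the $\gamma_i$ with $i<\pi(i)$ one after the other. At each step fewer than $2n$ values are forbidden. Since $o_\chi^2\geq o_\chi$, the sum of $o_{\chi_i}(\gamma)^2w(\gamma)^2$ over the permitted values is at least
\[
\max\Big\{0,\ b(\chi_i)-2n\sup_\gamma o_{\chi_i}(\gamma)w(\gamma)^2\Big\}.
\]
This is at least $a_{\chi_i}(n)$ by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By Lemma~\ref{lem:transfer}, it suffices to bound the right sides of~\eqref{eq:expM} and~\eqref{eq:expV} from below. In~\eqref{eq:expM} we keep only the strictly paired tuples. By Lemma~\ref{lem:pair}, each $\pi\in\Pi_m$ contributes at least
\[
\sum_{\chi_1,\dots,\chi_m}\|\chi_1\cdots\chi_m\|_2^2\prod_{i=1}^ma_{\chi_i}(m)=\Big\|\sum_\chi a_\chi(m)|\chi|^2\Big\|_m^m,
\]
which gives~\eqref{eq:lowM}.

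Let $\Pi_s^*$ be the set of $\pi\in\Pi_s$ such that $\pi(2i-1)\neq2i$ for all $i$. For such a $\pi$, the edges $\{i,\pi(i)\}$ and $\{2i-1,2i\}$ form disjoint cycles; we write $2r(C)$ for the length of a cycle $C$. Wick's formula states that for real numbers $y_\chi$,
\begin{equation}\label{eq:wick}
\E\Big[\Big(\sum_\chi y_\chi(Z_\chi^2-1)\Big)^s\Big]=\sum_{\pi\in\Pi_s^*}\prod_C\sum_\chi y_\chi^{r(C)}.
\end{equation}
In~\eqref{eq:expV} we keep the tuples that are strictly $\pi$-paired for some $\pi\in\Pi_s^*$. For these, the condition $j_{2i}\neq\overline{j_{2i-1}}$ is automatic. The conditions on the characters say that along each cycle they alternate between an arbitrary $\chi$ and its conjugate. Since $a_{\overline\chi}=a_\chi$, Lemma~\ref{lem:pair} gives the lower bound~\eqref{eq:wick} with $y_\chi=a_\chi(s)$.
\end{proof}

\begin{remark}
Suppose that $\theta\leq\frac14$ and $\vartheta(1)=d$. For $g\neq1$ we have $d|\vartheta(g)|=|\sum_{\chi\neq\vartheta}\chi(1)\chi(g)|\leq\theta|G|$. Lemma~\ref{lem:cond} then gives $\log A(\vartheta)\geq(1-2\theta)|G|^{1/2}\ell$. Keeping only $\vartheta$ in~\eqref{eq:wick} leaves $H_sa_\vartheta(s)^s$, which proves the first claim of the remark after Theorem~\ref{th:lower}. For the second claim, keep the $\mu_s2^{s/2}$ involutions whose cycles all have length $4$. Then use $\sum_\chi a_\chi(s)^2\geq\alpha^2|G|\ell^2(1-O(s\varrho))$, which follows from~\eqref{eq:conddisc} and the Cauchy--Schwarz inequality.
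\end{remark}

\section{Groups that are far from abelian: Proof of Theorem~\ref{th:main}}\label{sec:main}

For $0<U\leq\infty$, put
\[
y_\chi:=\E_U|X_\chi|^2,\qquad V:=\sum_\chi y_\chi|\chi|^2.
\]
Thus $\|V\|_1=\sum_\chi y_\chi=\E_U\|F\|_2^2$. By~\eqref{eq:pos} and~\eqref{eq:norms},
\begin{equation}\label{eq:y}
b(\chi)\leq v_\chi\leq y_\chi\ll q(\chi)^2\ll\ell\,\chi(1)q(\chi).
\end{equation}
We first show that one character of large degree prevents $V$ from being nearly constant, wherever the $y_\chi$ lie in this range. Related inequalities between Kronecker coefficients and the largest character degree can be found in~\cite{PPY}.

\begin{lemma}\label{lem:degree}
Let $|G|$ be large enough. Uniformly for integers $m\geq1$,
\begin{equation}\label{eq:deg1}
\|\E_UF^2\|_m\geq\|V\|_m\geq d^{-\frac1m}\sum_\chi\chi(1)y_\chi\gg d^{-\frac1m}|G|\ell.
\end{equation}
If moreover $y_\chi\leq\Lambda\chi(1)q(\chi)$ for all $\chi$, then
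\begin{equation}\label{eq:deg2}
\|V\|_m^3\gg d^{1-\frac4m}\Lambda^{-1}\|V\|_1^3.
\end{equation}
\end{lemma}

\begin{proof}
We have $\E_UF^2=\sum_{\chi,\chi'}\overline\chi\chi'\,\E_U(X_\chi\overline{X_{\chi'}})$, and the coefficients are non-negative by~\eqref{eq:pos}. So $\E_UF^2-V$ lies in $\cP$, and therefore so does $(\E_UF^2)^m-V^m$. This gives the first inequality in~\eqref{eq:deg1}.

A character $\Theta$ has non-negative integer multiplicities, so that
\begin{equation}\label{eq:integral}
\|\Theta\|_2^2\geq\sum_{\rho\in\Irr(G)}\langle\Theta,\rho\rangle\geq\max\Big\{\frac{\Theta(1)}d,\ \langle\Theta,\Xi\rangle\Big\}.
\end{equation}
It follows that
\[
\|V\|_m^m=\sum_{\chi_1,\dots,\chi_m}y_{\chi_1}\cdots y_{\chi_m}\|\chi_1\cdots\chi_m\|_2^2\geq\frac1d\Big(\sum_\chi\chi(1)y_\chi\Big)^m.
\]
Together with~\eqref{eq:lowb} and~\eqref{eq:y}, this proves~\eqref{eq:deg1}.

Now let $\vartheta\in\Irr(G)$ have degree $d$. The function $|\vartheta|^2$ has mean $1$ on $G$ and is at most $d^2$. By Jensen's inequality, $\langle V,|\vartheta|^2\rangle^m\leq\langle V^m,|\vartheta|^2\rangle\leq d^2\|V\|_m^m$. Using~\eqref{eq:integral} and~\eqref{eq:lowb}, we deduce that
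\[
d^{\frac2m}\|V\|_m\geq\sum_\chi y_\chi\|\chi\overline\vartheta\|_2^2\geq\sum_\chi b(\chi)\langle\chi,\vartheta\Xi\rangle=b(\vartheta\Xi)\gg d\sum_\chi\frac{q(\chi)}{\chi(1)}\geq\frac d\Lambda\sum_\chi\frac{y_\chi}{\chi(1)^2}.
\]
H\"older's inequality and~\eqref{eq:deg1} now give
\[
\|V\|_1^3\leq\Big(\sum_\chi\chi(1)y_\chi\Big)^2\sum_\chi\frac{y_\chi}{\chi(1)^2}\ll\Lambda d^{\frac4m-1}\|V\|_m^3.\qedhere
\]
\end{proof}

When all degrees are small, we count irreducible products instead. The point of the next lemma is that the exponents of $|G'|$ and $d$ are only logarithmic in the number of factors.

\begin{lemma}\label{lem:products}
Let $G$ be a finite group with maximal character degree $d$, and let $m=2^n\geq2$. The number of $(\chi_1,\dots,\chi_m)\in\Irr(G)^m$ for which $\chi_1\cdots\chi_m$ is irreducible is at most
\[
[G:G']^m\,|G'|^{n+1}d^{2n}.
\]
\end{lemma}

\begin{proof}
The $[G:G']$ linear characters act on $\Irr(G)$ by multiplication. Each element of the stabilizer of $\chi$ is a constituent of $\chi\overline\chi$, so the stabilizer has order at most $\chi(1)^2$. Every orbit therefore contributes at least $[G:G']$ to $\sum_\chi\chi(1)^2=|G|$, and there are at most $|G'|$ orbits. Fix a set $\mathcal R$ of orbit representatives. The irreducibility of a product depends only on the orbits of its factors. It is thus enough to show that at most $|G'|^{n+1}d^{2n}$ tuples of orbits have an irreducible product.

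Take such a tuple, index it by the points $x$ of the cube $\{0,1\}^n$, and choose a character $\chi_x$ in each orbit. The characters
\[
T:=\prod_x\chi_x,\qquad P_i:=\prod_{x_i=0}\chi_x,\qquad Q_i:=\prod_{x_i=1}\chi_x\qquad(1\leq i\leq n)
\]
are all irreducible. We can arrange that $P_i\in\mathcal R$ by twisting the $\chi_x$ for which $x_i$ is the only zero coordinate of $x$; this does not change the other $P_j$. Twisting $\chi_{(1,\dots,1)}$, we can then arrange that $T\in\mathcal R$. Since $Q_i$ is a constituent of $T\overline{P_i}$, which has degree at most $d^2$, there are at most $|G'|^{n+1}d^{2n}$ possibilities for the list $(T,P_1,Q_1,\dots,P_n,Q_n)$. We claim that this list determines the orbit of every $\chi_x$.

Fix a module $E_\chi$ affording each $\chi\in\Irr(G)$. By Schur's lemma, an isomorphism $E_{P_i}\otimes E_{Q_i}\to E_T$ is unique up to a scalar. Hence the images in $\End(E_T)$ of $\End(E_{P_i})\otimes1$ and $1\otimes\End(E_{Q_i})$ are determined by the list.

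Now identify $E_T$ with $\bigotimes_xE_{\chi_x}$. For $S\subset\{0,1\}^n$, let $\mathcal A_S\subset\End(E_T)$ be the algebra $\bigotimes_{x\in S}\End(E_{\chi_x})$, acting as the identity on the other factors. Choosing in each $\End(E_{\chi_x})$ a basis that contains the identity, we see that $\mathcal A_S\cap\mathcal A_{S'}=\mathcal A_{S\cap S'}$. The $2n$ algebras just determined are the $\mathcal A_S$ for the faces $S=\{x_i=0\}$ and $S=\{x_i=1\}$. Each point $x$ is an intersection of faces, so the list determines $\mathcal A_{\{x\}}$. It therefore determines $\End(E_{\chi_x})$ as an algebra with an action of $G$.

Finally, by the Skolem--Noether theorem, an equivariant isomorphism $\End(E_\chi)\simeq\End(E_{\chi'})$ comes from a linear map that intertwines the two representations up to scalars. These scalars form a linear character, so $\chi$ and $\chi'$ lie in the same orbit.
\end{proof}

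We combine the two lemmas in a form that will also be used in~\S\ref{sec:LI}.

\begin{proposition}\label{prop:main}
Let $\eps,n,m$ be as in Theorem~\ref{th:main}(1), let $C\geq1$, and put $\Lambda:=C\Delta^{1-\eps}$. Assume that $v_\chi\leq\Lambda\chi(1)q(\chi)$ for all $\chi$. If $\Delta$ is large enough in terms of $\eps,n,C,\eta$, then $\K_m\geq\frac32\mu_{2m}$.
\end{proposition}

\begin{proof}
Implied constants may depend on $\eps,n,C,\eta$. We take $U=\infty$, so that $y_\chi=v_\chi$ and $\|V\|_1=m_2$. Jensen's inequality and~\eqref{eq:deg1} give
\begin{equation}\label{eq:KV}
\K_m\geq\big(\|V\|_m/m_2\big)^m.
\end{equation}
If $\Delta=d$, then~\eqref{eq:deg2} yields $\K_m\gg d^{(\eps m-4)/3}$, which tends to infinity.

Suppose now that $\Delta=|G'|$, and assume for a contradiction that $\K_m<\frac32\mu_{2m}$. By~\eqref{eq:deg1} and~\eqref{eq:KV},
\[
|G|\ell\ll\sum_\chi\chi(1)v_\chi\ll d^{\frac1m}m_2.
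\]
Since $v_\chi\ll\Lambda\chi(1)^2\ell$, the probabilities $p_\chi:=v_\chi/m_2$ satisfy
\begin{equation}\label{eq:p}
p_\chi\ll\frac{d^{1/m}}{\chi(1)},\qquad p_\chi\ll\frac{d^{1/m}\Lambda\chi(1)^2}{|G|}.
\end{equation}
Draw $\chi_1,\dots,\chi_m$ independently with this law. Multiplying the square of the first bound by the second gives $p_\chi^3\ll\Delta^{3/m-\eps}=o(1)$. So the sets $\{\chi_i,\overline{\chi_i}\}$ are pairwise disjoint with probability $1-o(1)$.

If $\chi_1\cdots\chi_m$ is irreducible, then $\prod_i\chi_i(1)\leq d$. By the second bound in~\eqref{eq:p}, each such tuple has probability $\ll d^3(\Lambda/|G|)^m$. By Lemma~\ref{lem:products}, the probability that the product is irreducible is
\[
\ll d^{2n+3}|G'|^{n+1}\Big(\frac\Lambda{|G'|}\Big)^m\ll\Delta^{3n+4-\eps m}\leq\Delta^{-1}.
\]

Consider a tuple $(\chi_1,\dots,\chi_m)$ for which the sets $\{\chi_i,\overline{\chi_i}\}$ are disjoint, and let $\pi\in\Pi_m$. Place $\chi_i$ and $\overline{\chi_i}$, in this order, on the $i$-th pair of $\pi$. Every $\pi$-paired tuple with these characters is strictly paired. Hence~\eqref{eq:expM} and the first statement of Lemma~\ref{lem:pair} give
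\[
\K_m\geq\mu_{2m}\sum_{\{\chi_i,\overline{\chi_i}\}\text{ disjoint}}p_{\chi_1}\cdots p_{\chi_m}\|\chi_1\cdots\chi_m\|_2^2.
\]
A reducible character has squared norm at least $2$. Thus $\K_m\geq(2-o(1))\mu_{2m}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (1) follows from~\eqref{eq:y} and Proposition~\ref{prop:main}.

In part (2) we may assume that $d$ is large. Indeed $M_{2m,1}\geq M_{2,1}^m$ and $\ell\gg1$, so for bounded $d$ it suffices to take $c$ small. Consider the mixed seminorm $N_m(f):=\|\E_Uf^2\|_m^{1/2}$ on real functions of $(g,u)$. By Minkowski's inequality and~\eqref{eq:norms},
\[
N_m(R)^2\leq\E_U\|R\|_{2m}^2\ll_\Phi|G|^{2-\frac1m}\ell^2/U.
\]
On the other hand, \eqref{eq:deg1} gives $N_m(F)^2\geq\|V\|_m\gg|G|^{1-1/m}\ell$. If $U\geq\kappa'|G|\ell=\kappa'\log d_L$, we therefore have $N_m(R)\leq\frac12N_m(F)$ for all $m\geq1$ simultaneously. By Jensen's inequality and the triangle inequality,
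\[
M_{2m,1}(U)^{\frac1m}\geq N_m(\widetilde F)^2\geq\tfrac14\|V\|_m,\qquad M_{2,1}(U)=N_1(\widetilde F)^2\leq\tfrac94\|V\|_1.
\]
Now~\eqref{eq:quant} follows from~\eqref{eq:deg2}, in which we may take $\Lambda\ll\ell$ by~\eqref{eq:y}.

Finally, let $|G|=d(d+1)$ and $\vartheta(1)=d$, so that $\sum_{\chi\neq\vartheta}\chi(1)^2=d$. The characters $\chi\neq\vartheta$ contribute $O(d\ell)$ to the first sum in~\eqref{eq:lowb}. Hence $y_\vartheta\geq b(\vartheta)\gg d\ell$. By~\eqref{eq:y}, $\sum_{\chi\neq\vartheta}y_\chi\ll d\ell^2\ll\ell y_\vartheta$, so that $\|V\|_1\ll\ell y_\vartheta$. Since $\|V\|_m^m\geq V(1)^m/|G|\geq(d^2y_\vartheta)^m/(2d^2)$, we obtain~\eqref{eq:quantFrob}.
\end{proof}

\section{The fourth moment: Proof of Theorem~\ref{th:gap}}\label{sec:gap}

For $\chi_1,\chi_2,\chi_3\in\Irr(G)$, we denote the respective degrees by $x,y,z$. In this section, $\E$ is the mean for the probability measure that gives this triple the mass $xyz\langle\chi_1\chi_2,\chi_3\rangle/|G|^2$. Each $\chi_i$ then follows the Plancherel law $\chi(1)^2/|G|$, and $\chi_1,\chi_2$ are independent. Put
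\[
\omega:=\E[x^{-2}]=\E[z^{-2}]=\frac{\Xi(1)}{|G|},\qquad\beta_\chi:=\frac{\log A(\chi)}{\ell\chi(1)}\in[0,2],
\]
and
\[
D:=\frac49\Big(\frac2{z^2}-\frac1{x^2}-\frac1{y^2}\Big)+\frac16\big(\mathbf 1_{x=1}+\mathbf 1_{y=1}-4\cdot\mathbf 1_{x=y=1}\big).
\]

\begin{lemma}\label{lem:pointwise}
If $\langle\chi_1\chi_2,\chi_3\rangle\neq0$, then $\displaystyle\frac1z\geq\frac4{3xy}+D$.
\end{lemma}

\begin{proof}
If $x=y=1$, then $z=1$ and both sides equal $1$. If $x=1<y$, then $z=y$ and the claim reads $\frac1{3y}+\frac4{9y^2}\leq\frac5{18}$, which holds for $y\geq2$. The case $y=1<x$ is symmetric.

If $x,y\geq2$, then $x^{-2}+y^{-2}\geq2/(xy)$ shows that the right side is at most $\frac4{9xy}+\frac8{9z^2}$. This is at most $1$ when $z=1$, and at most $\frac8{9z}$ when $2\leq z\leq xy$.
\end{proof}

\begin{lemma}\label{lem:meanD}
We have $\E[\beta_{\chi_1}\beta_{\chi_2}z^{-2}]\geq\omega$. If $G$ is not abelian, then $\E[\beta_{\chi_1}\beta_{\chi_2}D]\geq0$.
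\end{lemma}

\begin{proof}
The class function $\Gamma:=\sum_\chi\beta_\chi\chi(1)\chi$ is real, and $\Gamma(1)=|G|$ by~\eqref{eq:conddisc}. Since $\Xi\geq0$ by~\eqref{eq:Xi},
\[
\E[\beta_{\chi_1}\beta_{\chi_2}z^{-2}]=\frac{\langle\Gamma^2,\Xi\rangle}{|G|^2}\geq\frac{\Gamma(1)^2\,\Xi(1)}{|G|^3}=\omega.
\]
Next, $\E[\beta_{\chi_2}]=1$. By Lemma~\ref{lem:cond}, $\log A(\Psi)\leq\ell\Psi(1)$ for every $\Psi\in\cP$ with non-negative values. We apply this to $\Xi$ and to the sum of the linear characters, and find that
\[
\E[\beta_{\chi_1}\beta_{\chi_2}x^{-2}]=\frac{\log A(\Xi)}{\ell|G|}\leq\omega,\qquad\sigma:=\E[\beta_{\chi_1}\mathbf 1_{x=1}]\leq\frac1{|G'|}.
\]
The same bounds hold with $\chi_1$ and $\chi_2$ interchanged. Hence $\E[\beta_{\chi_1}\beta_{\chi_2}D]\geq\frac16(2\sigma-4\sigma^2)$. This is non-negative when $|G'|\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Write $a_\chi(2)=\alpha\ell\chi(1)\beta'_\chi$ and $b(\chi)=\alpha\ell\chi(1)\beta''_\chi$. Both $\beta_\chi'$ and $\beta_\chi''$ are non-negative and equal to $\beta_\chi+O(\varrho)$. Put
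\[
S_1:=\E\Big[\frac{\beta'_{\chi_1}\beta'_{\chi_2}}z\Big],\qquad S_2:=\E\Big[\frac{\beta''_{\chi_1}\beta''_{\chi_2}}{xy}\Big].
\]
By~\eqref{eq:lowM} and the first inequality in~\eqref{eq:integral},
\[
\lim_{U\to\infty}M_{4,1}(U)\geq3\sum_{\chi_1,\chi_2,\chi_3}a_{\chi_1}(2)a_{\chi_2}(2)\langle\chi_1\chi_2,\chi_3\rangle=3(\alpha\ell|G|)^2S_1.
\]
The zeros being simple, $m_2^2=(\sum_\chi b(\chi))^2=(\alpha\ell|G|)^2S_2$. Thus $\K_2\geq3S_1/S_2$.

Multiply the inequality of Lemma~\ref{lem:pointwise} by $\beta'_{\chi_1}\beta'_{\chi_2}$ and take the mean. We have $(xy)^{-1}+|D|\ll x^{-2}+y^{-2}+z^{-2}$. So on the right side, replacing $\beta'$ by $\beta''$ or by $\beta$ costs $O(\varrho\omega)$. Lemma~\ref{lem:meanD} then gives
\[
S_1\geq\tfrac43S_2-O(\varrho\omega).
\]
The same lemma gives $S_1\geq\E[\beta'_{\chi_1}\beta'_{\chi_2}z^{-2}]\geq(1-O(\varrho))\omega$. Since $\varrho$ is small, $\omega\ll S_1$, and we conclude that $(1+O(\varrho))S_1\geq\frac43S_2$.
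\end{proof}

\section{Linearly independent zeros: Proof of Theorem~\ref{th:LI}}\label{sec:LI}

We assume LI in this section. When $K\neq\Q$, induction to $\Q$ can force $L(s,L/K,\chi)$ to have multiple zeros (see~\cite[\S1.2]{FJ}). We first use this to let the linear characters dominate the variance.

\begin{lemma}\label{lem:example}
For each $d=2^k\geq2$ there is an extension $L/K$ with $\Delta=d$ and $n_K\leq4d^2$, such that the resulting sequence has Gaussian moments.
\end{lemma}

\begin{proof}
Let $G$ be extraspecial of order $2d^2$. Its center is $G'$, of order $2$. It has $d^2$ linear characters, all real, and one further irreducible character $\vartheta$. This character has degree $d$, vanishes outside $G'$, and takes the values $\pm d$ on $G'$.

Choose a prime $p$ with $d<p\leq2d$. By Shafarevich's theorem applied to $G\times G$, there are two linearly disjoint $G$-extensions of $\Q$. One of them, say $L_0$, does not contain the quadratic subfield of $\Q(\zeta_p)$. Choose a prime $r\equiv1\bmod p$ that is unramified in $L_0$. Let $a\equiv1\bmod r^2$ be a prime, large enough in terms of all the preceding choices, and put
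\[
K:=\Q(\zeta_p,a^{1/p}).
\]
Then $n_K=p(p-1)\leq4d^2$. The only quadratic subfield of $K$ is that of $\Q(\zeta_p)$, so $K\cap L_0=\Q$.

The prime $r$ splits completely in $K$. Modulo $r^2$, the embeddings $K\to\Q_r$ send $(\zeta_p,a^{1/p})$ to the pairs $(\xi,\xi')$ of $p$-th roots of unity in $\Z_r$ with $\xi\neq1$. The $p$-th roots of unity are distinct modulo $r$. By interpolation, there is a polynomial $P\in\Z[X,Y]$, independent of $a$ and of degree less than $p$ in $Y$, which is congruent modulo $r^2$ to $r$ at one of these pairs and to $1$ at all the others. Put $\tau:=P(\zeta_p,a^{1/p})$. Then $K(\sqrt\tau)/K$ is ramified at exactly one prime above $r$.

Multiply the surjection $\Gal(\overline\Q/K)\to G$ given by $L_0$ by the character of $K(\sqrt\tau)/K$, viewed as taking values in the center $G'$. The new homomorphism is still surjective, because its image maps onto $G/G'$ and $G'$ is the Frattini subgroup. Let $L/K$ be the $G$-extension that it defines. The conjugates of $\tau$ are $O_P(a)$, and $\rd_K\leq p^2a$. Hence for large $a$ the field $L_0K(\sqrt\tau)$, which contains $L$, has root discriminant at most $a^2$. In particular $\ell\ll d^2\log a$.

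We now induce to $\Q$. The conjugates of $\vartheta$ under $\Gal(K/\Q)$ are ramified at different primes above $r$, so $\Ind\,\vartheta$ is irreducible. A linear character $\lambda$ of $\Gal(L/K)$ is the restriction of a linear character $\lambda_0$ of $\Gal(L_0/\Q)$, so that
\[
\Ind\,\lambda=\sum_{\rho\in\Irr(\Gal(K/\Q))}\rho(1)\,\lambda_0\rho.
\]
The characters $\lambda_0\rho$ are irreducible, pairwise distinct, and unramified at $r$. By LI, the functions $L(s,L/K,\chi)$ therefore have no non-real zero in common, and their distinct positive ordinates are linearly independent. The non-real zeros are simple for $\vartheta$, and have multiplicity less than $p$ for each $\lambda$.

Let $\rho$ be the character of $\Gal(K/\Q)$ of degree $p-1$. The conductor of $\lambda_0\rho$ is divisible by $a^{p-1}$. For large $a$, Lemma~\ref{lem:basic} applied to $KL_0/\Q$ gives $b(\lambda_0\rho)\gg p\log a$. Hence
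\[
v_\lambda\geq(p-1)^2b(\lambda_0\rho)\gg d^3\log a,\qquad m_2\gg d^5\log a,\qquad v_\vartheta=b(\vartheta)\ll d^3\log a.
\]

Write $F=F_1+\vartheta X_\vartheta$. A balanced tuple of zeros of $L(s,L/K,\vartheta)$ is paired, so
\[
\E_\infty\|\vartheta X_\vartheta\|_{2m}^{2m}\leq d^{2m-2}\mu_{2m}v_\vartheta^m\ll_md^{-2}m_2^m.
\]
For each $g$, linear independence shows that $F_1(g,\cdot)$ has the moments of a sum of independent variables $2o_\lambda(\gamma)w(\gamma)\cos\theta_\gamma$, where $\gamma>0$ and the angles $\theta_\gamma$ are uniform. These variables are centered and bounded by $O(d)=o(m_2^{1/2})$, and their total variance is $m_2-v_\vartheta\sim m_2$. So the normalized cumulants of order at least $3$ tend to $0$, and $\E_\infty\|F_1\|_{2m}^{2m}\sim\mu_{2m}m_2^m$. By Minkowski's inequality, $\K_m\to\mu_{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LI}]
(1) For $K=\Q$, LI implies that $v_\chi=b(\chi)$ and that every balanced tuple is $\pi$-paired for at least one $\pi$. For a tuple in~\eqref{eq:expV}, any such $\pi$ lies in $\Pi_s^*$. We repeat the proof of Theorem~\ref{th:lower} with $U=\infty$, using the first statement of Lemma~\ref{lem:pair} in place of the second. This gives the reverse inequalities with $b(\chi)$ in place of $a_\chi$. Both main terms are increasing in these weights, and $b(\chi)\leq\alpha\log A(\chi)+\kappa\chi(1)$. In particular, with $V=\sum_\chi b(\chi)|\chi|^2$,
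\begin{equation}\label{eq:upper}
\K_m\leq\mu_{2m}\|V\|_m^m/\|V\|_1^m.
\end{equation}
Since $\|V\|_\infty\leq d^2\|V\|_1$, this is at most $\mu_{2m}d^{2m-2}$.

(2) If $G$ is abelian, then $\K_m\leq\mu_{2m}$ by (1). By~\eqref{eq:conddisc}, both $\sum_\chi a_\chi(m)$ and $m_2$ equal $\alpha|G|\ell(1+O(m\varrho))$. So~\eqref{eq:lowM} shows that $\K_m\to\mu_{2m}$ along abelian extensions. Along non-abelian extensions, $\liminf\K_2\geq4$ by Theorem~\ref{th:gap}.

For a prime $p\equiv1\bmod8$, the $2$-class group of $\Q(\sqrt{-p})$ is cyclic of order divisible by $4$. Let $L$ be the unramified cyclic quartic extension of this field. It is dihedral of order $8$ over $\Q$, and $\rd_L=2\sqrt p$. No inertia group contains the central involution. By Lemma~\ref{lem:cond} and~\eqref{eq:conddisc}, the character $\vartheta$ of degree $2$ has $\log A(\vartheta)=2\ell$, and the linear characters have $\sum_\lambda\log A(\lambda)=4\ell$. Thus $V/\|V\|_1$ tends to $(2+|\vartheta|^2)/3$, whose mean square is $\frac43$. Now~\eqref{eq:upper} and Theorem~\ref{th:gap} give $\K_2\to4$.

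(3) Let $E$ be the Galois closure of $L$ over $\Q$. View $\chi\in\Irr(G)$ as a character of $\Gal(E/K)$, and write $\Ind\,\chi=\sum_\rho e_\rho\rho$ on $\Gal(E/\Q)$. Comparing degrees gives $e_\rho\rho(1)\leq n_K\chi(1)$, and Frobenius reciprocity gives $e_\rho\chi(1)\leq\rho(1)$. So $e_\rho\leq n_K^{1/2}$. By LI we have $o_\chi(\gamma)\leq n_K^{1/2}$ for $\gamma\neq0$, whence
\[
v_\chi\leq n_K^{\frac12}b(\chi)\ll\Delta^{1-\eps}q(\chi).
\]
Proposition~\ref{prop:main} gives the first assertion, and Lemma~\ref{lem:example} gives the second.
\end{proof}

\end{document}
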